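\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dimseq}{\dim_{\mathrm{seq}}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}

\title[Inverse semigroups of finite asymptotic dimension]{Inverse semigroups of finite asymptotic dimension, and AF approximations of their uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

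\begin{document}

\begin{abstract}
Chung, Mart\'inez and Szak\'acs proved that a quasi-countable inverse semigroup $S$ has asymptotic dimension $0$ exactly when its uniform Roe algebra is local AF, or equivalently strongly quasi-diagonal. We extend this to every dimension, without reference to the diagonal subalgebra: $\asdim S\le n$ if and only if the identity map of $C_u^*(S)$ is the pointwise limit of a sequence of sums of $n+1$ positive maps, each with range in a local AF (or strongly quasi-diagonal) subalgebra. It follows that a sequential form of nuclear dimension equals $\asdim S$, although nuclear dimension itself need not. The same holds for the uniform Roe corona.

Without positivity the answer is different. The number of local AF subalgebras containing $\ell^\infty(S)$ that are needed for their sum to approximate $C_u^*(S)$ is comparable to the square root of $1+\asdim S$. Three suffice exactly when $\asdim S\le 3$.
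\end{abstract}
\maketitle

\section{Introduction}

The uniform Roe algebra $C_u^*(X)$ of a metric space of bounded geometry determines the space up to coarse equivalence~\cite{BBFKVW}. Every large scale invariant of $X$ is thus an invariant of $C_u^*(X)$, and one would like to describe it in C*-algebraic terms. For asymptotic dimension $0$ this is well understood. A countable group has asymptotic dimension $0$ if and only if it is locally finite~\cite{Smith}, and Li and Willett~\cite{LW} gave several C*-algebraic characterizations for general spaces.

Chung, Mart\'inez and Szak\'acs~\cite{CMS} brought inverse semigroups into this picture. They equipped every quasi-countable inverse semigroup $S$ with a coarsely unique extended metric. They then proved \cite[Theorem~4]{CMS} that four conditions are equivalent: $S$ is locally finite; $\asdim S=0$; $C_u^*(S)$ is local AF; $C_u^*(S)$ is strongly quasi-diagonal.

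In higher dimensions, each of the natural candidates for such a theorem has a drawback. Winter and Zacharias~\cite{WZ} showed that $\dimnuc C_u^*(X)\le\asdim X$ and asked whether equality holds, but Guo, Li, Zhang and Zhu~\cite{GLZZ} recently proved that the left hand side is always $0$, $1$ or $\infty$. The diagonal dimension of Li, Liao and Winter does equal $\asdim X$ \cite[Theorem~7.7]{LLW}, but it is defined for the pair $\ell^\infty(X)\subset C_u^*(X)$ rather than for the algebra. Finally, algebras of slowly varying functions recover $\asdim X$ when it is known to be finite \cite{Dr}, \cite[Section~6]{ST}, but there are spaces of infinite asymptotic dimension whose Higson corona is one-dimensional~\cite{Exp}.

Our first result extends the theorem of~\cite{CMS} to all dimensions. Its C*-algebraic conditions mention only the algebra, and the dimension is not assumed to be finite. We write $\lambda_s$ for the Wagner--Preston representation of $s$ in the symmetric inverse monoid $\mathcal I_S$. The \emph{sequential nuclear dimension} $\dimseq$ is defined like the nuclear dimension, using a single sequence of approximations through local AF algebras (Definition~\ref{def:seq}). The two dimensions agree on separable C*-algebras.

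\begin{introtheorem}[see Theorem~\ref{thm:main}]\label{intro:main}
Let $S$ be a quasi-countable inverse semigroup and let $n\ge0$. The following are equivalent:
\begin{enumerate}
\item For every finite $F\subset S$ there is a partition $S=U_0\sqcup\dots\sqcup U_n$ such that each of the sets $\{\id_{U_i}\lambda_s\id_{U_i}: s\in F\}$ generates a finite inverse semigroup.
\item $\asdim S\le n$.
\item $\dimseq C_u^*(S)\le n$.
\item The identity map of $C_u^*(S)$ is the pointwise limit of a sequence of sums of $n+1$ positive maps, each with range in a local AF subalgebra.
\item The same holds with strongly quasi-diagonal subalgebras.
\end{enumerate}
In {\rm(3)--(5)} one may replace $C_u^*(S)$ by its image in the Calkin algebra.
\end{introtheorem}

The case $n=0$ contains the equivalences of~\cite{CMS} quoted above. Indeed, (1) is then local finiteness, (4) says that $C_u^*(S)$ is local AF, and (5) holds whenever $C_u^*(S)$ is strongly quasi-diagonal. Conditions (2)--(5) are equivalent for all spaces of bounded geometry, so the formula proposed by Winter and Zacharias is correct for $\dimseq$. The approximations needed for (2)~$\Rightarrow$~(3) are theirs; what is new is the converse. As a by-product, spaces with isomorphic uniform Roe coronas have the same asymptotic dimension, finite or not (Corollary~\ref{cor:corona}).

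It is tempting to drop the maps from (4), and to ask only that $C_u^*(S)$ be approximated by sums of $n+1$ local AF subalgebras. This does not characterize $\asdim S\le n$, even if the subalgebras contain $\ell^\infty(S)$. In that case, however, we obtain a second extension of the theorem of~\cite{CMS}, with a different count.

\begin{introtheorem}[see Proposition~\ref{prop:cov} and Theorem~\ref{thm:sqrt}]\label{intro:sqrt}
Let $S$ be a quasi-countable inverse semigroup and let $m\ge1$. The following are equivalent:
\begin{enumerate}
\item For every finite $F\subset S$ there are finite inverse semigroups $T_1,\dots,T_m\subset\mathcal I_S$ such that each $\lambda_s$, $s\in F$, is a union $t_1\cup\dots\cup t_m$ with $t_i\in T_i$.
\item Every element of $C_u^*(S)$ is a limit of sums of $m$ elements, each lying in a local AF subalgebra that contains $\ell^\infty(S)$.
\item The same holds with strongly quasi-diagonal subalgebras.
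\end{enumerate}
Let $\cov S$ be the least such $m$, or $\infty$ if there is none. There is an absolute constant $C$ such that
\[
\sqrt{1+\asdim S}\ \le\ \cov S\ \le\ C\sqrt{1+\asdim S}.
\]
Moreover, $\cov S$ is at most $1$, $2$ or $3$ if and only if $\asdim S$ is at most $0$, $1$ or $3$, respectively.
\end{introtheorem}

Section~\ref{sec:pre} fixes notation and records some elementary facts. Theorem~\ref{intro:main} is proved in Section~\ref{sec:main} and Theorem~\ref{intro:sqrt} in Section~\ref{sec:cov}. Section~\ref{sec:sharp} examines the hypotheses. In particular, it shows that sums of arbitrary local AF subalgebras give no upper bound on the dimension.

\textbf{Conventions:} a \emph{space} is an extended metric space of bounded geometry, possibly uncountable, and $X$ always denotes a space. Subalgebras are C*-subalgebras and need not contain the unit. Positive maps are linear, and limits in C*-algebras are taken in norm.

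\section{Preliminaries}\label{sec:pre}

\subsection{Finiteness and dimension for C*-algebras}
A C*-algebra is \emph{local AF} if each finite subset can be approximated arbitrarily well from a finite dimensional subalgebra. It is \emph{strongly quasi-diagonal} if all its quotients are quasi-diagonal. We call $B$ \emph{strongly finite} if no quotient of its unitization $B^+$ contains a proper (that is, non-unitary) isometry. Each of these three properties implies the next \cite[Chapter~7]{BO}, and all three pass to quotients. We abbreviate ``completely positive and contractive'' to c.p.c.

\begin{definition}\label{def:seq}
For a C*-algebra $A$, we write $\dimseq A\le n$ if there are local AF algebras $F_{k,i}$, c.p.c.\ maps $\psi_{k,i}\colon A\to F_{k,i}$ and c.p.c.\ order zero maps $\varphi_{k,i}\colon F_{k,i}\to A$, for $k\in\mathbb N$ and $0\le i\le n$, such that
\[
\lim_{k\to\infty}\sum_{i=0}^n\varphi_{k,i}\psi_{k,i}(a)=a\qquad\text{for all }a\in A.
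\]
\end{definition}

The identity of a local AF algebra is approximated on finite sets by conditional expectations onto finite dimensional subalgebras. Allowing nets in Definition~\ref{def:seq} therefore gives exactly the nuclear dimension. Hence $\dimnuc A\le\dimseq A$, with equality if $A$ is separable.

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item Let $\pi$ be a $*$-homomorphism from a strongly finite algebra $B$ to a unital C*-algebra containing a proper isometry $u$. Then $\dist(u,\pi(B)+\mathbb C1)\ge1$.
\item The range of a c.p.c.\ order zero map defined on a local AF algebra $F$ generates a strongly finite C*-algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), suppose that $w\in\pi(B)+\mathbb C1$ and $\|u-w\|<1$. Then $u^*w$ is invertible, while $u^*$ is not. So $w$ is left invertible but not invertible, and $w(w^*w)^{-1/2}$ is a proper isometry in the quotient $\pi(B)+\mathbb C1$ of $B^+$.

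The algebra in (2) is a quotient of $C_0((0,1],F)$, by~\cite{WZ0}. A proper isometry remains proper in some irreducible representation. Every irreducible representation of $C_0((0,1],F)$ factors through a point evaluation, so the claim follows from the strong finiteness of $F$.
\end{proof}

\subsection{Asymptotic dimension and uniform Roe algebras}
We write $B_r(x)$ for closed balls and $N_r(U)$ for closed neighbourhoods. The \emph{$r$-components} of $U\subset X$ are the components of the graph on $U$ in which points at distance at most $r$ are adjacent. We have $\asdim X\le n$ if, for every $r$, the space $X$ is a union of $n+1$ sets whose $r$-components have uniformly bounded diameter. One may take these sets to be disjoint, and by bounded geometry one may replace diameter by cardinality.

The algebra $C_u^*(X)$ is the closure of the finite propagation operators on $\ell^2(X)$. Its image $Q_u^*(X)$ in the Calkin algebra is the \emph{uniform Roe corona}. We denote the essential norm by $\|\cdot\|_e$ and the projection onto $\ell^2(Y)$ by $\chi_Y$.

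Let $\mathcal V$ be a uniformly bounded family of disjoint subsets of $X$, and put
\[
B_{\mathcal V}=\prod_{V\in\mathcal V}\mathcal B(\ell^2(V))\subset C_u^*(X),\qquad E_{\mathcal V}(a)=\sum_{V\in\mathcal V}\chi_Va\chi_V.
\]
The algebra $B_{\mathcal V}$ is a finite direct sum of algebras $M_j(\ell^\infty(I))$, so it is local AF. The map $E_{\mathcal V}\colon C_u^*(X)\to B_{\mathcal V}$ is c.p.c.\ and preserves compactness.

\begin{lemma}\label{lem:pou}
Suppose that $\asdim X\le n$, and let $k\ge1$. There are uniformly bounded families $\mathcal V_0,\dots,\mathcal V_n$ and functions $f_0,\dots,f_n\colon X\to[0,1]$ such that:
\begin{enumerate}
\item distinct members of $\mathcal V_i$ are more than $k$ apart, and every ball of radius $k$ lies in a member of some $\mathcal V_i$;
\item $f_i$ vanishes outside $\bigcup\mathcal V_i$ and is $(\sqrt{n+1}/k)$-Lipschitz, and $\sum_if_i^2=1$.
\end{enumerate}
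\end{lemma}
\begin{proof}
Cover $X$ by sets $U_0,\dots,U_n$ with uniformly bounded $3k$-components. Let $\mathcal V_i$ consist of the sets $N_k(K)$, where $K$ is a $3k$-component of $U_i$. Put $g_i=\max(0,1-d(\cdot,U_i)/k)$ and $f_i=g_i/(\sum_jg_j^2)^{1/2}$. The Lipschitz bound holds because $\sum_jg_j^2\ge1$ and radial projection is $1$-Lipschitz outside the open unit ball.
\end{proof}

\subsection{Inverse semigroups}
An inverse semigroup $S$ is \emph{quasi-countable} if it is generated by its idempotents and countably many further elements. We give it a proper, right subinvariant metric $d$ as in \cite[Theorem~1]{CMS}, which makes it a space. The Wagner--Preston representation $\lambda_s\colon s^*S\to sS$, $x\mapsto sx$, is faithful. We need only the following two properties of $d$, which come from right subinvariance and properness respectively \cite[Section~3.1]{CMS}.
\begin{enumerate}
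\item[(M1)] $d(x,\lambda_s(x))\le d(s^*s,s)<\infty$ for all $x\in s^*S$.
\item[(M2)] For every $r$ there is a finite $F\subset S$ such that $0<d(x,y)\le r$ implies $y=\lambda_s(x)$ for some $s\in F$.
\end{enumerate}

The \emph{orbits} of a set of partial bijections are the classes of the equivalence relation generated by their graphs.

\begin{lemma}\label{lem:orbits}
A finite set of partial bijections generates a finite inverse semigroup $T$ if and only if its orbits have uniformly bounded size.
\end{lemma}
\begin{proof}
The orbit of $x$ is $\{x\}\cup Tx$, which gives one implication. Conversely, if the orbits have bounded size, then they fall into finitely many isomorphism classes as graphs labelled by the generators. An element of $T$ is determined by its restrictions to one orbit from each class.
\end{proof}

\section{Asymptotic dimension, positive maps and strong quasi-diagonality}\label{sec:main}

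The main task is to obtain a cover of $X$ from maps that know nothing about $\ell^\infty(X)$. Positivity yields approximately central elements. Because these form a sequence, they are close to functions on $X$. Strong finiteness then prevents the sets where these functions are large from containing long paths.

\subsection{From positive maps to functions}

\begin{lemma}\label{lem:central}
Let $A$ be $C_u^*(X)$ or $Q_u^*(X)$. Let $\theta_{k,i}\colon A\to A$, for $k\in\mathbb N$ and $0\le i\le n$, be positive maps with $\sum_i\theta_{k,i}(a)\to a$ for all $a\in A$. Put $h_{k,i}=\theta_{k,i}(1)$. Then
\[
\theta_{k,i}(a)-h_{k,i}a\to0\quad\text{and}\quad[h_{k,i},a]\to0\qquad\text{for all }a\in A.
\]
\end{lemma}
\begin{proof}
We first check that $A$ is the closed linear span of its projections. By bounded geometry, the unordered pairs of distinct points at distance at most $r$ split into finitely many matchings. Approximating bounded functions by simple ones, we see that $C_u^*(X)$ is the closed span of the projections $\chi_Y$ and of partial isometries $w$ with $w^2=0$. Such a $w$ is a linear combination of the four projections $\frac12(w^*w+ww^*+\zeta w+\bar\zeta w^*)$, where $\zeta^4=1$. The property passes to the quotient $Q_u^*(X)$.

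The norms $\|\theta_{k,i}\|=\|h_{k,i}\|$ are bounded, since $\sum_ih_{k,i}\to1$. Hence the sequences $(\theta_{k,i})_k$ define positive maps $\Theta_i$ from $A$ to $\ell^\infty(\mathbb N,A)/c_0(\mathbb N,A)$, whose sum is the canonical inclusion. For a projection $p\in A$ we get
\[
0\le\Theta_i(p)\le p,\qquad0\le\Theta_i(1-p)\le1-p.
\]
Therefore $\Theta_i(1)p=\Theta_i(p)=p\Theta_i(1)$. By linearity and continuity, the same holds with any $a\in A$ in place of $p$.
\end{proof}

The next lemma is a version for sequences of a theorem of Johnson and Parrott~\cite{JP}.

\begin{lemma}\label{lem:diagonal}
Let $(h_k)$ be a sequence in $\mathcal B(\ell^2(X))$ such that $\|[h_k,\chi_Z]\|_e\to0$ for every $Z\subset X$. Let $f_k\in\ell^\infty(X)$ be the diagonal of $h_k$. Then $\|h_k-f_k\|_e\to0$.
\end{lemma}
\begin{proof}
Suppose that $\|h_k-f_k\|_e>\varepsilon>0$ for all $k$ in an infinite set $I$. Let $k(1),k(2),\dots$ list each element of $I$ infinitely often. Deleting finitely many rows and columns does not change the essential norm. We can thus choose disjoint finite sets $Y_l\subset X$ such that the off-diagonal part of $b_l=\chi_{Y_l}h_{k(l)}\chi_{Y_l}$ has norm greater than $\varepsilon$.

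This off-diagonal part is the average of $b_l-ub_lu$ over the symmetries $u=2\chi_Z-1$ with $Z\subset Y_l$. Since $\|b_l-ub_lu\|=2\|[b_l,\chi_Z]\|$, there is $Z_l\subset Y_l$ with $\|[b_l,\chi_{Z_l}]\|>\varepsilon/2$. For $Z=\bigcup_lZ_l$ we have
\[
\chi_{Y_l}[h_{k(l)},\chi_Z]\chi_{Y_l}=[b_l,\chi_{Z_l}].
\]
As $\chi_{Y_l}\to0$ strongly, this gives $\|[h_k,\chi_Z]\|_e\ge\varepsilon/2$ for every $k\in I$, a contradiction.
\end{proof}

\subsection{Long paths and proper isometries}
Shifts along long paths are used in \cite{LW} and \cite{CMS} to produce a proper isometry in a quotient. We need one shift that serves countably many families of paths at once.

\begin{lemma}\label{lem:paths}
For $k\in\mathbb N$, let $\Gamma_k$ be a graph on a subset of $X$ whose edges have length at most $r$. Suppose that, for each $k$, there is no finite bound on the sizes of the components of $\Gamma_k$. Then there are disjoint finite injective paths $\gamma_l$ in $\Gamma_{k(l)}$, for suitable indices $k(l)$, and closed ideals $J_k\subset C_u^*(X)$ with the following properties. Let $p$ be the projection onto $\ell^2(\bigcup_l\gamma_l)$, and let $v$ be the partial isometry taking each non-terminal vertex of each path to its successor. For every $k$:
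\begin{enumerate}
\item $J_k$ contains the compact operators in $C_u^*(X)$, and all bounded functions supported on $\bigcup_{k(l)\ne k}\gamma_l$;
\item $u=v+1-p$ is a proper isometry modulo $J_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k(1),k(2),\dots$ list each natural number infinitely often. Each $\Gamma_k$ has bounded degree, so it contains arbitrarily long injective paths, and this remains true after finitely many vertices are removed. A sufficiently long injective path leaves the ball of radius $l$ around its first vertex. So we can inductively choose an injective path $\gamma_l$ in $\Gamma_{k(l)}$, from $x_l$ to $y_l$, such that
\[
d(x_l,y_l)\ge l\quad\text{and}\quad d(\gamma_l,\gamma_j)\ge l\ \text{ for }j<l.
\]

Let $J_k$ consist of those $a\in C_u^*(X)$ such that, for every $b\in C_u^*(X)$, we have $\|ab\delta_{x_l}\|\to0$ as $l\to\infty$ subject to $k(l)=k$. This is a closed two-sided ideal, and it contains the compact operators in $C_u^*(X)$. Put
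\[
Z_k=\{y_j:j\in\mathbb N\}\cup\bigcup_{k(j)\ne k}\gamma_j.
\]
If $k(l)=k$, then $d(x_l,Z_k)\ge l$. Testing on operators $b$ of finite propagation shows that $\chi_{Z_k}\in J_k$, which proves (1). Finally, $1-u^*u=\chi_{\{y_l:l\in\mathbb N\}}$ lies in $J_k$, whereas $1-uu^*=\chi_{\{x_l:l\in\mathbb N\}}$ does not.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:main}
Let $X$ be a space, let $A$ be $C_u^*(X)$ or $Q_u^*(X)$, and let $n\ge0$. The following are equivalent, where $k$ ranges over $\mathbb N$ and $0\le i\le n$.
\begin{enumerate}
\item\label{m:asdim} $\asdim X\le n$.
\item\label{m:seq} $\dimseq A\le n$.
\item\label{m:af} There are local AF subalgebras $B_{k,i}\subset A$ and positive maps $\theta_{k,i}\colon A\to B_{k,i}$ with $\sum_i\theta_{k,i}(a)\to a$ for all $a\in A$.
\item\label{m:qd} The same holds with strongly quasi-diagonal subalgebras.
\item\label{m:central} There are strongly finite subalgebras $B_{k,i}\subset A$ and positive elements $h_{k,i}\in A$ such that $\sum_ih_{k,i}\to1$ and, for all $a\in A$,
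\[
[h_{k,i},a]\to0\quad\text{and}\quad\dist(h_{k,i}a,B_{k,i})\to0.
\]
\end{enumerate}
If $X=S$ is a quasi-countable inverse semigroup, they are also equivalent to condition {\rm(1)} of Theorem~\ref{intro:main}.
\end{theorem}
\begin{proof}
To see that (\ref{m:asdim}) implies (\ref{m:seq}) and (\ref{m:af}), we follow \cite[Theorem~8.5]{WZ}. For each $k$ take $\mathcal V_{k,i}$ and $f_{k,i}$ from Lemma~\ref{lem:pou}, and define c.p.c.\ maps
\begin{equation}\label{eq:wz}
\theta_{k,i}\colon C_u^*(X)\to B_{\mathcal V_{k,i}},\qquad\theta_{k,i}(a)=E_{\mathcal V_{k,i}}(f_{k,i}af_{k,i}).
\end{equation}
Let $a$ have finite propagation. Then $\theta_{k,i}(a)=f_{k,i}af_{k,i}$ for large $k$. Moreover $[f_{k,i},a]\to0$, because its entries are $O(1/k)$ and each row and column has boundedly many non-zero entries. Thus $\sum_i\theta_{k,i}(a)\to a$, and by density this holds on all of $C_u^*(X)$. This proves (\ref{m:af}), and also (\ref{m:seq}) with the inclusions as order zero maps. The maps \eqref{eq:wz} preserve compactness, so they descend to $Q_u^*(X)$.

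Clearly (\ref{m:af}) implies (\ref{m:qd}). Lemma~\ref{lem:central} shows that (\ref{m:qd}) implies (\ref{m:central}). Together with Lemma~\ref{lem:finite}(2), it also shows that (\ref{m:seq}) implies (\ref{m:central}).

We now prove that (\ref{m:central}) implies (\ref{m:asdim}). Since (\ref{m:central}) passes to quotients, we may assume that $A=Q_u^*(X)$. Lift each $h_{k,i}$ to a positive element of $C_u^*(X)$ of the same norm, and let $f_{k,i}$ now denote the diagonal of the lift. By Lemma~\ref{lem:diagonal}, $h_{k,i}-f_{k,i}\to0$ in $A$. Hence, for large $k$, the sets
\[
U_{k,i}=\{x\in X:f_{k,i}(x)\ge1/(n+2)\},\qquad0\le i\le n,
\]
cover all but finitely many points of $X$.

Suppose that $\asdim X>n$, and let $r$ witness this. Adding finitely many points to a set with uniformly bounded $r$-components preserves that property. So, for every large $k$, the $r$-components of some $U_{k,i}$ are not uniformly bounded. After passing to a subsequence we may assume that $i$ does not depend on $k$, and we drop it from the notation. Apply Lemma~\ref{lem:paths} to the graphs on the sets $U_k$ that join points at distance at most $r$. We obtain $v$, $p$, $u$ and quotient maps $\pi_k\colon A\to C_u^*(X)/J_k$.

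The operators $v$ and $p$ do not depend on $k$. Therefore (\ref{m:central}) provides $b_k\in B_k$ and self-adjoint $q_k\in B_k$ such that
\[
b_k-f_k(v-p)\to0\quad\text{and}\quad q_k-f_kp\to0\qquad\text{in }A.
\]
Fix a continuous $g\colon\mathbb R\to\mathbb R$ with $g(0)=0$ and $g(t)=1/t$ for $t\ge1/(n+2)$. All the sequences involved are bounded, so
\begin{equation}\label{eq:close}
g(q_k)b_k-g(f_kp)f_k(v-p)\to0\qquad\text{in }A.
\end{equation}
The function $g(f_kp)f_k-p$ vanishes off the paths, and also on every path contained in $U_k$. By Lemma~\ref{lem:paths}(1) it lies in $J_k$. Consequently $\pi_k$ sends $g(f_kp)f_k(v-p)$ to $\pi_k(v-p)=\pi_k(u)-1$. By \eqref{eq:close},
\[
\|\pi_k(g(q_k)b_k)+1-\pi_k(u)\|\to0.
\]
Each $\pi_k(u)$ is a proper isometry, so this contradicts Lemma~\ref{lem:finite}(1).

Finally, let $X=S$. Given a finite $F\subset S$, property (M1) provides $r$ such that, for any $U\subset S$, the orbits of $\{\id_U\lambda_s\id_U:s\in F\}$ in $U$ lie in $r$-components of $U$. Given $r$, property (M2) provides $F$ such that the $r$-components of $U$ lie in these orbits. The last assertion now follows from Lemma~\ref{lem:orbits}.
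\end{proof}

\begin{corollary}\label{cor:corona}
For every space $X$,
\[
\dimseq C_u^*(X)=\dimseq Q_u^*(X)=\asdim X.
\]
In particular, spaces with isomorphic uniform Roe coronas have the same asymptotic dimension.
\end{corollary}

For non-extended spaces that both have finite asymptotic dimension, the last assertion was known: the centre of the uniform Roe corona is the algebra of functions on the Higson corona~\cite{BBFVW}, and~\cite{Dr} applies. By~\cite{Exp}, the dimension of the centre does not distinguish finite from infinite asymptotic dimension.

\section{Sums of AF subalgebras and the covering number}\label{sec:cov}

We now turn to Theorem~\ref{intro:sqrt}. We first translate its conditions into geometry, and then compare the resulting invariant with the asymptotic dimension.

\subsection{The covering number}

\begin{definition}
A collection of partitions of a metric space is \emph{$r$-covering} if any two points at distance at most $r$ lie in a common block of one of the partitions. The \emph{covering number} $\cov X$ is the least $m\ge1$ such that, for every $r$, there is an $r$-covering collection of $m$ uniformly bounded partitions of $X$. If there is no such $m$, then $\cov X=\infty$.
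\end{definition}

Adding singletons to the families in Lemma~\ref{lem:pou} shows that
\begin{equation}\label{eq:trivial}
\cov X\le1+\asdim X.
\end{equation}

\begin{proposition}\label{prop:cov}
For a space $X$ and $m\ge1$, the following are equivalent:
\begin{enumerate}
\item $\cov X\le m$.
\item There are local AF algebras $\ell^\infty(X)\subset B_{k,i}\subset C_u^*(X)$, for $k\in\mathbb N$ and $1\le i\le m$, with $\dist(a,\sum_iB_{k,i})\to0$ for all $a\in C_u^*(X)$.
\item Every element of $C_u^*(X)$ is a limit of sums of $m$ elements, each lying in a strongly finite subalgebra that contains $\ell^\infty(X)$.
\end{enumerate}
If $X=S$ is a quasi-countable inverse semigroup, they are also equivalent to each condition in Theorem~\ref{intro:sqrt}.
\end{proposition}
\begin{proof}
Let $\mathcal P_1,\dots,\mathcal P_m$ be uniformly bounded and $k$-covering, and write $E_i=E_{\mathcal P_i}$. If $a$ has propagation at most $k$, then $(\id-E_m)\cdots(\id-E_1)(a)=0$, as one checks entry by entry. Thus
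\begin{equation}\label{eq:telescope}
a=\sum_{i=1}^mE_i(\id-E_{i-1})\cdots(\id-E_1)(a)\in B_{\mathcal P_1}+\dots+B_{\mathcal P_m}.
\end{equation}
So (1) implies (2), which clearly implies (3).

Assume (3) and fix $r$. Let $a$ be the operator with entry $1$ at every pair of points at distance at most $r$, and $0$ elsewhere. Choose $b_i$ in strongly finite algebras $B_i\supset\ell^\infty(X)$ with $\|a-\sum_ib_i\|<1/2$. Let $\Gamma_i$ be the graph on $X$ that joins $x$ and $y$ if $0<d(x,y)\le r$ and one of the entries of $b_i$ at $(x,y)$ and $(y,x)$ has modulus at least $1/(2m)$. Every pair with $0<d(x,y)\le r$ is an edge of some $\Gamma_i$. It therefore suffices to show that each $\Gamma_i$ has components of bounded size.

If some $\Gamma_i$ does not, apply Lemma~\ref{lem:paths} to the constant sequence $\Gamma_i$. Let $Y$ be the set of non-terminal vertices of the resulting paths, and let $z^+$ be the successor of $z\in Y$. For an operator $b$, let $w(b)$ be obtained by keeping only the entries at $(z^+,z)$, $z\in Y$. The map $w$ is contractive, and we claim that $w(B_i)\subset B_i$.

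Indeed, let $b\in B_i$, and let $b'$ have propagation $R<\infty$. Partition $Y$ into finitely many sets $Y_j$, within each of which distinct points are more than $R+r$ apart. The map $c\mapsto\sum_j\chi_{Y_j^+}c\chi_{Y_j}$ is contractive, preserves $B_i$, and sends $b'$ to $w(b')$. Hence $\dist(w(b),B_i)\le2\|b-b'\|$, which proves the claim.

By the definition of $\Gamma_i$, we have $v=w(b_i)f+w(b_i^*)f'$ for some $f,f'\in\ell^\infty(X)$. So $B_i$ contains $u=v+1-p$, which is a proper isometry modulo $J_1$. This contradicts Lemma~\ref{lem:finite}(1), and proves (1).

Let $X=S$. Conditions (2) and (3) of Theorem~\ref{intro:sqrt} lie between (2) and (3) above. Suppose that condition (1) of that theorem holds. Given $r$, take $F$ from (M2) and write $\lambda_s=\bigcup_it_{s,i}$ with $t_{s,i}\in T_i$. The orbits of $\{t_{s,i}:s\in F\}$ form a partition, which is uniformly bounded by Lemma~\ref{lem:orbits} and (M1), and these $m$ partitions are $r$-covering. Conversely, given $F$, take uniformly bounded partitions $\mathcal P_1,\dots,\mathcal P_m$ that are $r$-covering for $r=\max_{s\in F}d(s^*s,s)$. Let $t_{s,i}$ be the restriction of $\lambda_s$ to the points that it keeps in their block of $\mathcal P_i$. Then $\lambda_s=\bigcup_it_{s,i}$, and Lemma~\ref{lem:orbits} applies again.
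\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:chain}
Suppose that each $x\in X$ is assigned a chain of sets $W_0(x)\subseteq\dots\subseteq W_N(x)$, two of whose terms coincide. Suppose also that $W_j(x)\subseteq W_{j+1}(y)$ whenever $j<N$ and $d(x,y)\le r$. Then $X=U_0\cup\dots\cup U_{N-1}$, where $W_j$ is constant on each $r$-component of $U_j$.
\end{lemma}
\begin{proof}
Put $U_j=\{x:W_j(x)=W_{j+1}(x)\}$. If $x,y\in U_j$ and $d(x,y)\le r$, then $W_j(x)\subseteq W_{j+1}(y)=W_j(y)$, and symmetrically.
\end{proof}

We use this twice. The first application, which is in the spirit of Alon's algebraic bound for covering graphs by equivalence relations~\cite{Alon}, shows that the dimension is finite. The second uses that finiteness to obtain a quadratic bound.

\begin{proposition}\label{prop:lower}
If $\cov X\le m$, then $1+\asdim X\le\min(2^{m-1},m^2)$.
\end{proposition}
\begin{proof}
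Fix $r$, put $N=2^{m-1}$, and let $\mathcal P_1,\dots,\mathcal P_m$ be uniformly bounded and $2Nr$-covering. Only countably many points are at finite distance from a given one. So there are functions $t_i\colon X\to\mathbb R$ such that, when $d(x,y)<\infty$, we have $t_i(x)=t_i(y)$ exactly if $x$ and $y$ share a block of $\mathcal P_i$. Put
\[
\phi(x)=(1,t_1(x))\otimes\dots\otimes(1,t_m(x))\in(\mathbb R^2)^{\otimes m}.
\]
The $m$-th tensor power $\omega$ of the determinant is a non-degenerate bilinear form, and
\[
\omega(\phi(x),\phi(y))=\prod_{i=1}^m(t_i(y)-t_i(x)).
\]
For $0\le j\le N$, let $W_j(x)$ be the span of $\phi(B_{jr}(x))$. The form $\omega$ vanishes identically on $W_j(x)$, so $1\le\dim W_j(x)\le N$ and Lemma~\ref{lem:chain} applies. If $x$ and $y$ are in the same $r$-component of $U_j$, then $\phi(x)$ and $\phi(y)$ both lie in $W_j(x)$. Hence $x$ and $y$ share a block of some $\mathcal P_i$. The $r$-components are thus uniformly bounded, and $1+\asdim X\le2^{m-1}$.

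For the second bound, fix $r$, put $N=m^2$, and choose $\varepsilon>0$ with $1/m-N\varepsilon>1/(m+1)$. As $\asdim X<\infty$, there are $R$ and probability measures $\mu_x$ on $B_R(x)$ such that $\|\mu_x-\mu_y\|_1\le\varepsilon$ whenever $d(x,y)\le r$. To obtain them, use Lemma~\ref{lem:pou} with $k$ large, fix a point in each member of each $\mathcal V_i$, and let $\mu_x$ put mass $f_i(x)^2$ at the chosen point of the member containing $x$.

Now take $m$ uniformly bounded partitions that are $R$-covering. For $0\le j\le N$, let $W_j(x)$ be the set of all their blocks $P$ with $\mu_x(P)\ge1/m-j\varepsilon$. The $m$ blocks containing $x$ cover $B_R(x)$, so $W_0(x)\ne\emptyset$. Each partition has at most $m$ blocks of mass greater than $1/(m+1)$, so $|W_N(x)|\le N$. Lemma~\ref{lem:chain} applies again, and each $r$-component of $U_j$ lies in the $R$-neighbourhood of a single block. Therefore $1+\asdim X\le m^2$.
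\end{proof}

\subsection{Upper bounds}
Call a compact metric space \emph{$m$-coverable} if, for every $\varepsilon>0$, it has $m$ partitions into sets of diameter less than $\varepsilon$ that are $\delta$-covering for some $\delta>0$. The blocks may be arbitrary subsets. By uniform continuity, this property is invariant under homeomorphism.

\begin{lemma}\label{lem:transfer}
If $[0,1]^n$ is $m$-coverable and $\asdim X\le n$, then $\cov X\le m$.
\end{lemma}
\begin{proof}
Give the standard simplex $\Delta\subset\mathbb R^{n+1}$ the supremum metric. Choose $m$ partitions of $\Delta$, and $\delta$, for $\varepsilon=1/(n+1)$. On each block, some coordinate is everywhere positive. Given $r$, apply Lemma~\ref{lem:pou} with $k\ge r$ so large that $f=(f_0^2,\dots,f_n^2)\colon X\to\Delta$ takes points within distance $r$ to points within distance $\delta$. The preimage of a block lies in some $\bigcup\mathcal V_i$, so each of its $r$-components lies in a member of $\mathcal V_i$. Splitting the preimages of the blocks into $r$-components gives the required partitions of $X$.
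\end{proof}

The first saving over \eqref{eq:trivial} occurs in dimension three.

\begin{proposition}\label{prop:three}
The cube $[0,1]^3$ is $3$-coverable.
\end{proposition}
\begin{proof}
For non-empty finite sets $V_1,V_2,V_3$, let $\Sigma$ be the simplicial complex whose simplices are the subsets of $V_1\times V_2\times V_3$ in which any two triples agree in some coordinate. Let $\Sigma_0$ be the subcomplex of those subsets on which some coordinate is constant.

The complex $\Sigma_0$ is covered by the simplices $\{a:a_i=z\}$, for $z\in V_i$. Their non-empty intersections are simplices, and their nerve is the join $V_1*V_2*V_3$. By the nerve theorem \cite[Theorem~10.6]{Bj}, $\Sigma_0$ is homotopy equivalent to this join, compatibly with inclusions of the sets $V_i$. Hence $\Sigma_0$ is simply connected, and $\pi_2(\Sigma_0)=H_2(\Sigma_0)$ is generated by classes coming from two-element subsets of $V_1$, $V_2$ and $V_3$. When all three sets have two elements, $\Sigma$ is the join of the four pairs of opposite vertices of a cube, which is a $3$-sphere. It follows that $\pi_2(\Sigma_0)\to\pi_2(\Sigma)$ is always zero.

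Triangulate $[0,1]^3$ so that the stars of vertices have diameter less than $\varepsilon$, and let $V$ be the vertex set. For $\sigma\subset V$, write $\Sigma(\sigma)$ and $\Sigma_0(\sigma)$ for the complexes above with $V_1=V_2=V_3=\sigma$. By the previous paragraph we can construct, skeleton by skeleton, a continuous map $g\colon[0,1]^3\to\Sigma(V)$ that takes each simplex $\sigma$ into $\Sigma_0(\sigma)$ if $\dim\sigma\le2$, and into $\Sigma(\sigma)$ if $\dim\sigma=3$.

Let $a(x)\in V^3$ be a vertex at which $g(x)$ has its largest barycentric coordinate. By uniform continuity there is $\delta>0$ such that, if $x$ and $y$ are within distance $\delta$, then both $a(x)$ and $a(y)$ are in the support of $g(x)$. They then agree in some coordinate. So the fibres of the three maps $x\mapsto a(x)_i$ form $\delta$-covering partitions. Each fibre lies in the star of a vertex.
\end{proof}

In general the idea is as follows. Each point of $[0,1]^n$ receives one of about $\sqrt n$ types, and each pair of types receives its own cover of the cube. By general position, every point has a type whose covers together have multiplicity $O(\sqrt n)$ there. This count is the one behind quorum systems~\cite{Mae}. The difficulty is to sort the sets into $O(\sqrt n)$ partitions. We do it in rounds of decreasing cost, as in the conflict resolution scheme of Koml\'os and Greenberg~\cite{KG}.

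Given maps $h_1,\dots,h_D$ on a set $\Lambda$, say that $\alpha\in A\subset\Lambda$ \emph{collides in $A$ at $t$} if $h_t(\alpha)=h_t(\beta)$ for some $\beta\in A\setminus\{\alpha\}$. Say that $\alpha$ is \emph{bad in $A$} if this happens for at least $D/2$ values of $t$. A bad element remains bad when $A$ is enlarged.

\begin{lemma}\label{lem:hash}
Let $s,M\ge1$ and $0<\eta\le1$. Let $\mathcal A$ be a family of at most $M$ subsets of a finite set $\Lambda$, each of size at most $s$. There are maps $h_1,\dots,h_D\colon\Lambda\to\{1,\dots,T\}$, with
\[
1\le DT\le136\,\eta^{-2}(s+\log M),
\]
such that every $A\in\mathcal A$ has at most $\eta s$ bad elements.
\end{lemma}
\begin{proof}
Put $T=\lceil16s/\eta\rceil$ and $D=1+\lfloor8\log M/(\eta s)\rfloor$, and choose all values $h_t(\alpha)$ independently and uniformly. Fix $A\in\mathcal A$ and order it. Let $Y$ count the pairs $(\alpha,t)$, $\alpha\in A$, for which $h_t(\alpha)$ repeats the value of $h_t$ on an earlier element of $A$. Conditionally on the earlier values, each repetition has probability at most $s/T$. Hence
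\[
\mathbb E\exp(Y)\le(1+2s/T)^{sD}\le\exp(\eta sD/8),
\]
and $Y\ge\eta sD/4$ has probability at most $\exp(-\eta sD/8)<1/M$. So some choice of maps gives $Y<\eta sD/4$ for all $A\in\mathcal A$. There are at most $2Y$ pairs $(\alpha,t)$ such that $\alpha$ collides in $A$ at $t$, and each bad element accounts for at least $D/2$ of them.
\end{proof}

\begin{proposition}\label{prop:upper}
There is an absolute constant $C$ such that, for every $n\ge1$, the cube $K=[0,1]^n$ is $m$-coverable for some $m\le C\sqrt n$.
\end{proposition}
\begin{proof}
Give $K$ the supremum metric, fix $\varepsilon>0$ and put $q=\lceil\sqrt n\,\rceil$. A \emph{type} is an element of $\{1,\dots,q\}$, and a \emph{link} is a set of one or two types. Thus each type belongs to $q$ links. A \emph{label} is a pair $\alpha=(L,j)$, where $L$ is a link and $0\le j\le n$. The \emph{types of $\alpha$} are the elements of $L$. A set of labels is \emph{$p$-admissible} if it is contained in
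\[
\{(L,j):p\in L,\ j\le c_L\}
\]
for some integers $c_L\ge0$ with $\sum_{L\ni p}c_L\le4q$. Such a set has at most $5q$ elements.

We will repeatedly \emph{shrink} open sets. If finitely many open sets $O_p$ cover each point of $K$ at least $a$ times, then by compactness so do the sets $\{x:\dist(x,K\setminus O_p)>\tau\}$ for small $\tau>0$, and their closures lie in the $O_p$. The distance to the empty set is $\infty$.

\medskip\noindent\textbf{Step 1: grids in general position.}
Choose pairwise disjoint, non-empty finite sets $G_\alpha\subset(0,1)$, one for each label, each cutting $[0,1]$ into intervals of length less than $\varepsilon$. Choose $\rho>0$ such that their closed $\rho$-neighbourhoods are still disjoint. Put $u_\alpha(x)=\min_l\dist(x_l,G_\alpha)$ for $x\in K$. The components of $\{u_\alpha>0\}$ are open in $K$ and have diameter less than $\varepsilon$. At any $x$, at most $n$ labels satisfy $u_\alpha(x)\le\rho$, since each coordinate accounts for at most one. Consequently, for each link $L$, the closed sets
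\[
F_{(L,j)}=\{x:u_{(L,j)}(x)\ge\rho,\ \text{ and }u_{(L,j')}(x)\le\rho\text{ for all }j'<j\},\qquad0\le j\le n,
\]
cover $K$.

Let $c_L(x)$ be the number of $j$ with $u_{(L,j)}(x)\le\rho$. Then $x\in F_{(L,j)}$ implies $j\le c_L(x)$. Also $\sum_Lc_L(x)\le n\le q^2$, so $\sum_p\sum_{L\ni p}c_L(x)\le2q^2$. The open sets $\{x:\sum_{L\ni p}c_L(x)\le4q\}$ therefore cover each point at least $q/2$ times. Shrink them to open sets $O_p^0$, and for $\alpha=(L,j)$ put
\[
F_\alpha^0=F_\alpha\cap\bigcap_{p\in L}\overline{O_p^0}.
\]

\medskip\noindent\textbf{Step 2: the rounds.}
Put $s_i=5q/16^i$ and $\eta_i=2^{-i-7}$. Round $i$ will introduce finitely many new \emph{colours} $\kappa$, and open sets $V_{\alpha,\kappa}\subset\{u_\alpha>0\}$, such that
\begin{equation}\label{eq:disjoint}
V_{\alpha,\kappa}\cap V_{\beta,\kappa}=\emptyset\quad\text{whenever }\alpha\ne\beta\text{ have a type in common.}
\end{equation}
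Before round $i$ we have open sets $O_p^i$ and closed sets $F_\alpha^i\subset F_\alpha$ with the following properties.
\begin{enumerate}
\item[(a)] Each point lies in at least $q2^{-i-1}$ of the sets $O_p^i$.
\item[(b)] For all $x$ and $p$, the set $A_p^i(x)=\{(L,j):p\in L,\ x\in F_{(L,j)}^i\}$ is $p$-admissible and has at most $s_i$ elements.
\item[(c)] For each link $L$, the set $\bigcap_{p\in L}O_p^i$ is covered by the sets $F_{(L,j)}^i$ and the sets $V_{(L,j),\kappa}$ from earlier rounds.
\end{enumerate}
Step 1 gives these for $i=0$. If $s_i\ge1$, we carry out round $i$ as follows.

Apply Lemma~\ref{lem:hash}, with $s_i$ and $\eta_i$, to the family of all sets of size at most $s_i$ that are $p$-admissible for some $p$. We get maps $h_1,\dots,h_{D_i}$ into $\{1,\dots,T_i\}$. The new colours are the triples $\kappa=(i,t,z)$ with $1\le t\le D_i$ and $1\le z\le T_i$. If $h_t(\alpha)\ne z$, put $V_{\alpha,\kappa}=\emptyset$. Otherwise let $V_{\alpha,\kappa}$ consist of the points $x$ such that $u_\alpha(x)>0$ and
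\[
\dist(x,F_\alpha^i)<\dist(x,F_\beta^i)
\]
for every $\beta\ne\alpha$ that shares a type with $\alpha$ and has $h_t(\beta)=z$. These sets are open and satisfy \eqref{eq:disjoint}.

Let $R_\alpha$ be the set of $x\in F_\alpha^i$ such that $\alpha$ is bad in $A_p^i(x)$ for some type $p$ of $\alpha$. It is closed, because $A_p^i(y)\subset A_p^i(x)$ for all $y$ near $x$. Suppose that $x\in F_\alpha^i\setminus R_\alpha$. For each of its at most two types $p$, the label $\alpha$ collides in $A_p^i(x)$ for fewer than $D_i/2$ values of $t$. So some $t$ gives no collision for either type, and then $x\in V_{\alpha,(i,t,h_t(\alpha))}$. Thus
\begin{equation}\label{eq:served}
F_\alpha^i\setminus R_\alpha\subset\bigcup_\kappa V_{\alpha,\kappa}.
\end{equation}

By (b) and the choice of the maps $h_t$, each $x$ lies in at most $q\eta_is_i$ of the sets $R_\alpha$. Call $p$ \emph{overloaded at $x$} if $x\in R_\alpha$ for more than $s_{i+1}$ labels $\alpha$ having $p$ as a type. The number of types overloaded at $x$ is at most
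\[
2q\eta_is_i/s_{i+1}=q2^{-i-2}.
\]
Remove from $O_p^i$ the closed set on which $p$ is overloaded. The remaining open sets cover each point at least $q2^{-i-2}$ times. Shrink them to sets $O_p^{i+1}$, and for $\alpha=(L,j)$ put
\[
F_\alpha^{i+1}=R_\alpha\cap\bigcap_{p\in L}\overline{O_p^{i+1}}.
\]
Then (a) holds for $i+1$. So does (b), since $A_p^{i+1}(x)\subset A_p^i(x)$ and $p$ is nowhere overloaded on $\overline{O_p^{i+1}}$. Property (c) follows from \eqref{eq:served}.

\medskip\noindent\textbf{Step 3: the partitions.}
Stop at the first $i$ with $s_i<1$. By (b), all the sets $F_\alpha^i$ are empty. By (a), there are closed sets $K_p\subset O_p^i$ covering $K$. Give each $x\in K$ a type $p(x)$ with $x\in K_{p(x)}$. For each colour $\kappa$, consider the sets
\[
\{x\in V_{\alpha,\kappa}\cap P:p(x)\in L\},
\]
where $\alpha=(L,j)$ is a label and $P$ is a component of $\{u_\alpha>0\}$. They have diameter less than $\varepsilon$, and are pairwise disjoint by \eqref{eq:disjoint}. Adding singletons, we obtain a partition $\mathcal P_\kappa$ of $K$.

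These partitions are $\delta$-covering for some $\delta>0$. Otherwise, by compactness, there are sequences $(x_l)$ and $(y_l)$, of constant types $p$ and $p'$ and with a common limit $z$, such that $x_l$ and $y_l$ never share a block. Then $z\in K_p\cap K_{p'}$. By (c), $z$ lies in one of the open sets $V_{\alpha,\kappa}\cap P$ with $\alpha=(\{p,p'\},j)$. So $x_l$ and $y_l$ share a block of $\mathcal P_\kappa$ for large $l$, a contradiction.

\medskip\noindent\textbf{Step 4: counting the colours.}
Fix $p$ and order the links containing it. Let $A$ be a $p$-admissible set of size at most $s$, where $1\le s\le5q$. For each link $L$ occurring in $A$, write down the indicator word of $\{j:(L,j)\in A\}$ up to its last $1$. Concatenating these gives a word of length at most $5q$. The set $A$ is determined by the links that occur, the positions of the $1$'s, and the positions at which the subwords end. Each of these is a subset of size at most $s$ of a fixed set of size at most $5q$. By the standard bound $\sum_{j\le s}\binom Nj\le(eN/s)^s$, there are at most $(5eq/s)^{3s}$ possibilities for $A$.

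In round $i$ we may therefore take $\log M\le\log q+3s_i(1+3i)$ in Lemma~\ref{lem:hash}. The total number of colours is
\[
\sum_{16^i\le5q}D_iT_i\le136\cdot4^7\sum_{16^i\le5q}\bigl(5q\,4^{-i}(4+9i)+4^i\log q\bigr)=O(q+\sqrt q\log q)=O(\sqrt n).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sqrt}
There is an absolute constant $C$ such that every space $X$ satisfies
\[
\sqrt{1+\asdim X}\le\cov X\le C\sqrt{1+\asdim X}.
\]
In particular, $\cov X$ is finite if and only if $\asdim X$ is. For $m\in\{1,2,3\}$, we have $\cov X\le m$ if and only if $\asdim X\le2^{m-1}-1$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:lower} gives the lower bound and the ``only if'' part of the last assertion. The upper bound follows from Lemma~\ref{lem:transfer} and Proposition~\ref{prop:upper}, or from \eqref{eq:trivial} in dimension $0$. The ``if'' part follows from \eqref{eq:trivial} for $m\le2$, and from Lemma~\ref{lem:transfer} and Proposition~\ref{prop:three} for $m=3$.
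\end{proof}

\section{The role of the hypotheses}\label{sec:sharp}

We finish by showing that several natural weakenings of the conditions above no longer detect the dimension.

\begin{remark}[Sequences]
Nets cannot replace sequences in Theorem~\ref{thm:main}(\ref{m:seq}). For $n\ge1$ we have $\dimnuc C_u^*(\mathbb Z^n)=1$ by \cite[Corollary~1.2]{GLZZ}, whereas $\dimseq C_u^*(\mathbb Z^n)=n$.
\end{remark}

\begin{remark}[Positivity]
In Theorem~\ref{thm:main}(\ref{m:af}), positivity cannot be replaced by a uniform bound on completely bounded norms. Since $\cov\mathbb Z^3=3$, formula \eqref{eq:telescope} expresses the identity of $C_u^*(\mathbb Z^3)$ as the pointwise limit of a sequence of sums of three maps. They have completely bounded norm at most $4$ and ranges in local AF subalgebras. With positive maps, four are needed.
\end{remark}

\begin{remark}[Quotients]
If the subalgebras in Theorem~\ref{thm:main}(\ref{m:qd}) are only required to be quasi-diagonal, then two maps suffice for every $C_u^*(X)$. Fix a base point in each component of $X$, and let $|x|$ be the distance from $x$ to its base point. For $i=0,1$, the sets $U_i=\{x:\lfloor|x|/(4k)\rfloor\equiv i\bmod2\}$ have finite $3k$-components. The maps \eqref{eq:wz} built from them do not increase propagation, and their sums converge to the identity as before. Their ranges lie in subalgebras of $C_u^*(X)$ that embed in products of matrix algebras, and such algebras are quasi-diagonal. So this form of approximation gives no higher-dimensional hierarchy above the characterization of quasi-diagonality in \cite[Theorem~5]{CMS}.
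\end{remark}

Lastly, the subalgebras in Proposition~\ref{prop:cov} must contain $\ell^\infty(X)$. The next result applies, for example, to $F_2\times(\mathbb Z\wr\mathbb Z)$, which has infinite asymptotic dimension. The geometric series in its proof is borrowed from Pop's work on sums of commutators~\cite{Pop}.

\begin{proposition}
Let $G$ be a countable non-amenable group. There are subalgebras $B_{k,1},\dots,B_{k,160}$ of $C_u^*(G)$, for $k\in\mathbb N$, all isomorphic to $M_2(\ell^\infty(G))$, such that $\dist(a,\sum_iB_{k,i})\to0$ for every $a\in C_u^*(G)$.
\end{proposition}
\begin{proof}
Write $A=C_u^*(G)$ and $D=\ell^\infty(G)$. A paradoxical decomposition of $G$ gives isometries $s_1,s_2\in A$ with $s_1s_1^*+s_2s_2^*=1$ and $s_iDs_i^*\subset D$.

Call a subspace $W\subset A$ \emph{small} if it lies in a finite sum $\sum_jx_jDy_j$, with $x_j,y_j\in A$. The operators of propagation at most $k$ form a small subspace. If $t_j$ are words in $s_1,s_2$ with orthogonal ranges, then $\sum_jx_jDy_j\subset xDy$, where $x=\sum_jx_jt_j^*$ and $y=\sum_jt_jy_j$. Now let $s,t\in A$ be isometries with orthogonal ranges. Writing each of $x$ and $y$ as a linear combination of four unitaries, we see that $sWt^*$ lies in a sum of $16$ spaces $(su)D(tw)^*$, with $u$ and $w$ unitary. Each of these is an off-diagonal corner of a copy of $M_2(D)$.

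For such $s,t$ put $t_\pm=(s\pm t)/\sqrt2$. These are again isometries with orthogonal ranges, and
\[
\langle s,t;c\rangle:=scs^*-tct^*=t_+ct_-^*+t_-ct_+^*\qquad(c\in A).
\]
Let $\Phi(c)=s_1cs_1^*+s_2cs_2^*$. Given $a\in A$, put $a_{ij}=s_i^*as_j$ and
\[
c=\sum_{l\ge0}2^{-l-1}\Phi^l(a_{11}+a_{22}),
\]
so that $2c-\Phi(c)=a_{11}+a_{22}$. Then
\[
a=s_1a_{12}s_2^*+s_2a_{21}s_1^*+\langle s_2,s_1;a_{22}\rangle+2\langle s_1,s_2;c\rangle+\langle s_2,s_1s_1;c\rangle+\langle s_2,s_1s_2;c\rangle.
\]
Truncating the series for $c$ after $k$ terms changes the right hand side by $O(2^{-k})\|a\|$. As $a$ ranges over the operators of propagation at most $k$, the truncated right hand side lies in a fixed sum of ten spaces $sWt^*$ with $W$ small. It therefore lies in a fixed sum of $160$ copies of $M_2(D)$, and the result follows by density.
\end{proof}

We have not determined the exact value of $\cov\mathbb Z^n$ for general $n$, and the constant given by the proof of Proposition~\ref{prop:upper} is large. We also do not know whether Theorem~\ref{thm:main} remains true if the maps are dropped but positivity is kept, that is, if one only asks that each positive element be a limit of sums of positive elements of $B_{k,0},\dots,B_{k,n}$.

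\end{document}
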